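\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}
\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[teo]{Remark}
\numberwithin{equation}{section}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\RR}{\mathbb R}
\newcommand{\Mt}{\widetilde M}
\newcommand{\PP}{\mathcal P}

\title[The optimal range of rigidity for critical metrics]{The Optimal Range of Rigidity for Critical Metrics of the Quadratic Scalar Curvature Functional}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $n\geq5$ we determine the exponents $q>0$ for which a complete $n$-dimensional critical metric of $\mathfrak S^2=\int R_g^2\,dV_g$ with $R_g\in L^q$ must be scalar flat. They are exactly those with $q\leq\min\{\frac n2,\frac{7n-10}{2(n-4)}\}$. Rigidity in this range, and its optimality for $n=6$ and $n\geq10$, are due to Catino, Mastrolia and Monticelli, who left open the dimensions $5,7,8,9$. We settle these cases by constructing, for $5\leq n\leq9$, complete critical metrics with negative scalar curvature belonging to $L^q$ for every $q>n/2$. They come from three-dimensional quasi-Einstein manifolds, which we obtain as limits of nonpositively curved solutions of a boundary value problem on a handlebody.
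\end{abstract}

\maketitle

\centerline{\bf AMS subject classification: 53C21, 53C24, 53C25}

\section{Introduction}

A basic question about a curvature functional is whether it has critical points other than its minima. In this paper we consider
$$
\mathfrak S^2=\int R_g^2\,dV_g,
$$
where $R_g$ is the scalar curvature of a Riemannian metric $g$ on a connected manifold $M^n$. A metric is critical with respect to compactly supported variations if and only if (see \cite[Proposition 4.66]{besse})
\begin{equation}\label{EL}
R_g\Ric_g-\nabla^2R_g=\frac{3}{4(n-1)}R_g^2\,g .
\end{equation}
The trace of \eqref{EL} is $\Delta R_g=\frac{n-4}{4(n-1)}R_g^2$. Hence on a closed manifold of dimension $n\neq4$ the only critical metrics are the scalar flat ones.

The complete case is more delicate. Catino \cite{cat} treated metrics with $R_g\geq0$. For $n\geq5$, Catino, Mastrolia and Monticelli \cite{CMM1} proved that a complete critical metric is scalar flat if $R_g$ is bounded from below and lies in $L^q$ for some $1<q<q^*$, where $q^*>2$ is explicit. For metrics of finite energy, the lower bound was removed by the same authors \cite{CMM2} when $n\geq10$, and by Zhang \cite{zhang} when $5\leq n\leq9$. The best result so far is in \cite{CMM3}. To state it, set
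$$
q_n=\min\Big\{\frac n2,\frac{7n-10}{2(n-4)}\Big\}=
\begin{cases}\frac n2&\text{if }5\leq n\leq9,\\[1mm] \frac{7n-10}{2(n-4)}&\text{if }n\geq10.\end{cases}
$$
It is shown there that a complete critical metric with $n\geq5$ and $R_g\in L^q$ for some $0<q\leq q_n$ is scalar flat. The same paper gives explicit complete critical metrics with $R_g<0$. On $\RR^2\times\mathbb T^{n-2}$ they satisfy $R_g\in L^q$ exactly for $q>\frac{7n-10}{2(n-4)}$, and a further example in dimension six has $R_g\in L^q$ exactly for $q>3$. So $q_n$ is optimal for $n=6$ and $n\geq10$. For $n=5,7,8,9$ the exponents in the intervals
$$
\big(\tfrac52,\tfrac{25}2\big],\qquad\big(\tfrac72,\tfrac{13}2\big],\qquad\big(4,\tfrac{23}4\big],\qquad\big(\tfrac92,\tfrac{53}{10}\big],
$$
respectively, remained undecided, and whether the range of rigidity can be enlarged in these dimensions is stated in \cite{CMM3} as an open problem.

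\medskip

Our main result shows that it cannot.

\begin{teo}\label{t-main}
For every $5\leq n\leq9$ there exists a complete critical metric $(M^n,g)$ of $\mathfrak S^2$ such that $-1\leq R_g<0$ and $R_g\in L^q(M^n)$ for every $q>n/2$.
\end{teo}

Together with the results of \cite{CMM3} just recalled, this gives the optimal form of \cite[Theorem 1.5 and Remark 1.6]{CMM1} in all dimensions.

\begin{cor}\label{c-main}
Let $n\geq5$ and $0<q<\infty$. Every complete $n$-dimensional critical metric of $\mathfrak S^2$ with $R_g\in L^q$ is scalar flat if and only if $q\leq q_n$.
\end{cor}

Zhang \cite{zhang}, using a conformal identity of \cite{CMM2}, observed that if $R_g<0$ and $5\leq n\leq9$, then $|R_g|g$ is $m$-quasi-Einstein with $m=(n-4)^2/(10-n)$. We use this correspondence in the opposite direction. The quasi-Einstein equation is preserved under products with negative Einstein manifolds, so Theorem \ref{t-main} follows from a statement in dimension three.

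\begin{teo}\label{t-3d}
For every $m>0$ there exist a complete Riemannian manifold $(X^3,h)$ and a smooth function $f\leq0$ such that
\begin{equation}\label{QE}
\Ric_h+\nabla^2f-\frac1m\,df\otimes df=-\frac1{m+1}\,h,\qquad \Delta f-|\nabla f|^2=-\frac m{m+1},
\end{equation}
and $\sup_{T\in\RR}\Vol_h\{T\leq f\leq T+1\}<\infty$.
\end{teo}

These manifolds are not explicit. A conformal change turns \eqref{QE} into the Einstein equation coupled to a scalar field $\sigma$ with exponential potential. We cut off the potential at a height $L$ and solve the system on a handlebody of genus two, prescribing the metric of the boundary and requiring the boundary to be convex. The key fact is that all solutions have nonpositive sectional curvature. This gives compactness, and so we can continue solutions starting from the hyperbolic one, which is provided by the theorem of Labourie and Schlenker \cite{lab,sch}. If the boundary has short meridians, $\max\sigma$ stays bounded as $L\to\infty$. If the boundary metric is instead pulled back by a sufficiently complicated gluing map, $\max\sigma$ diverges. In between we find solutions for which both $\max\sigma$ and $L-\max\sigma$ are large, and $(X,h)$ is their limit at a maximum point of $\sigma$.

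Several tools are borrowed. The continuation argument is modelled on Anderson's work on boundary value problems for Einstein metrics \cite{and1} and on the analytic theory of Dancer \cite{dancer,BT}. The passage from Codazzi tensors to Monge--Amp\`ere equations is classical, see \cite{OS}. The use of the Bochner formula together with the Gauss--Bonnet theorem on level sets follows Stern \cite{stern}.

\medskip

The paper is organized as follows. Section \ref{s-EL} contains the conformal computations. In Section \ref{s-bvp} we solve the boundary value problem, and in Section \ref{s-depth} we study the maximum of $\sigma$. Theorems \ref{t-3d} and \ref{t-main} are proved in Section \ref{s-proofs}.

\section{Euler--Lagrange equations}\label{s-EL}

\begin{lemma}\label{l-conf}
Let $5\leq n\leq9$ and $m=\frac{(n-4)^2}{10-n}$, and let $(X^3,h,f)$ satisfy \eqref{QE}. Let $(N^{n-3},g_N)$ have $\Ric_{g_N}=-\frac1{m+1}g_N$. Set $v=\frac f{n-4}$ and $k^2=\frac1{(m+1)(10-n)}$. Then $g=e^{-2v}(h+g_N)$ is critical for $\mathfrak S^2$, and $R_g=-8(n-1)k^2e^{2v}$.
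\end{lemma}

\begin{proof}
With respect to $\bar h=h+g_N$ we have
$$
\Ric_{\bar h}=-(n-4)\nabla^2v+(10-n)(dv\otimes dv-k^2\bar h),\qquad \Delta v=(n-4)(|\nabla v|^2-k^2).
$$
Let $u=e^{2v}$. The formulas for a conformal change give
$$
\frac{\nabla_g^2u}u=2\nabla^2v+8\,dv\otimes dv-2|\nabla v|^2\bar h,\qquad \Ric_g=\frac{\nabla_g^2u}u-6k^2u\,g .
$$
Taking traces, $\Delta_gu=-2(n-4)k^2u^2$ and $R_g=-8(n-1)k^2u$. Multiplying the second identity by $R_g$ we obtain \eqref{EL}.
\end{proof}

Until the end of Section \ref{s-depth} all manifolds are three-dimensional, $\alpha\in(0,1)$ is fixed and $\beta=1-\alpha^2$. Given a positive function $U=U(\sigma)$, put $b=U'/(2U)$ and consider the following system for a metric $g$ and a function $\sigma$:
\begin{equation}\label{ES}
\Ric_g=d\sigma\otimes d\sigma-U\,g,\qquad \Delta_g\sigma=-b\,U .
\end{equation}
We set
$$
h=U\,g,\qquad Q=1-|\nabla\sigma|_g^2/U=1-|\nabla\sigma|_h^2 .
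$$
For a solution, the $g$-sectional curvature of the plane with unit normal $\mathbf n$ is
\begin{equation}\label{sec}
\sec(\mathbf n^\perp)=\tfrac12R_g-\Ric_g(\mathbf n,\mathbf n)=-\tfrac12UQ-\mathbf n(\sigma)^2 ,
\end{equation}
and
\begin{equation}\label{laph}
\Delta_h\sigma=-b\,Q .
\end{equation}
In the \emph{exponential case} $U=e^{2\alpha\sigma}$ we have $b=\alpha$. Writing $S=\nabla^2_h\sigma$, a conformal change gives
\begin{equation}\label{rich}
\Ric_h=-\alpha S+\beta(d\sigma\otimes d\sigma-h),\qquad R_h=-2\beta+(\alpha^2-\beta)Q .
\end{equation}
Thus $f=\alpha\sigma$ solves \eqref{QE} with $m=\alpha^2/\beta$. In this case the Bochner formula for $\sigma$ reads, with respect to $h$,
\begin{equation}\label{boch}
\Delta Q-\alpha\langle\nabla\sigma,\nabla Q\rangle=2\beta(1-Q)Q-2|S|^2 .
\end{equation}

\section{A boundary value problem in dimension three}\label{s-bvp}

From now on $M$ is the compact orientable handlebody of genus two, $\Sigma=\partial M$, and $\Mt$ is the universal cover of $M$. Fix disjoint meridians $c_1,c_2\subset\Sigma$ bounding discs that cut $M$ into a ball. Fix a metric $\gamma_0$ on $\Sigma$, of curvature $-\beta/2$, for which $c_1$ and $c_2$ have length less than $1$. Let $\gamma_1$ be another metric of curvature $-\beta/2$, to be chosen in Proposition \ref{p-deep}. For $t\in[0,1]$ let $\gamma_t$ be the metric of curvature $-\beta/2$ conformal to $(1-t)\gamma_0+t\gamma_1$. All these metrics have area $a=8\pi/\beta$. Choose $t_0\in(0,1)$ so that $c_1,c_2$ have $\gamma_t$-length at most $1$ for $t\leq t_0$.

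For $L\in[0,\infty]$ let
$$
U_L(\sigma)=\exp\big(2\alpha(\sigma-e^{\sigma-L}+e^{-L})\big),\qquad\text{so that}\qquad b=\alpha(1-e^{\sigma-L}).
$$
The value $L=\infty$ is the exponential case. A \emph{solution of} $\PP(t,L)$ is a smooth pair $(g,\sigma)$ on $M$ which satisfies \eqref{ES} with $U=U_L$, and
$$
\sigma=0,\qquad g|_{T\Sigma}=\gamma_t,\qquad A>0\qquad\text{on }\Sigma .
$$
Here $A$ is the second fundamental form with respect to the outer normal $\nu$, and $H=\tr A$. We call $\max_M\sigma$ the \emph{depth} of the solution. On $\Sigma$ we have $U=1$ and $\Ric(\nu,\cdot)|_{T\Sigma}=0$. Hence, by \eqref{sec} and the Gauss and Codazzi equations,
\begin{equation}\label{GC}
2\det A=\alpha^2+\sigma_\nu^2,\qquad \nabla^{\gamma_t}A\ \text{ is totally symmetric}.
\end{equation}

\subsection{Nonpositive curvature}

\begin{lemma}\label{l-npc}
Every solution of $\PP(t,L)$ satisfies $0\leq\sigma\leq L$ and $0\leq Q\leq1$. Consequently
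$$
-U\leq\sec_g\leq0,\qquad|\nabla U^{-1/2}|_g\leq\alpha,\qquad\alpha^2/2\leq\det A\leq1 .
$$
\end{lemma}

\begin{proof}
We have $\Delta\sigma<0$ where $\sigma<L$ and $\Delta\sigma>0$ where $\sigma>L$. So $0\leq\sigma\leq L$, and hence $0\leq b\leq\alpha$. Note also that $b'\leq0$. Let $p=|\nabla\sigma|_g$, and suppose that the maximum of $p^2/U$ is greater than $1$.

Assume first that it is attained at an interior point, and let $e=\nabla\sigma/p$. At that point $\nabla^2\sigma(e,e)=bp^2$, so the trace of $\nabla^2\sigma$ on $e^\perp$ is $-b(U+p^2)$. Thus $|\nabla^2\sigma|^2\geq b^2p^4+\frac12b^2(U+p^2)^2$, and the Bochner formula gives
\begin{align*}
\frac12\Delta\log\frac{p^2}U&=\frac{|\nabla^2\sigma|^2}{p^2}+p^2-U-b'(U+p^2)-b^2U-2b^2p^2\\
&\geq(p^2-U)\Big(1-b^2\,\frac{U+p^2}{2p^2}\Big)-b'(U+p^2)>0,
\end{align*}
a contradiction. If the maximum is attained on $\Sigma$, then $\sigma_\nu=-p<-1$ and $\nabla^2\sigma(\nu,\nu)=Hp-b$ at that point. By \eqref{GC}, $H^2\geq2(\alpha^2+p^2)>\alpha^2(p+1/p)^2$. Therefore
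$$
\frac12\,\partial_\nu\log\frac{p^2}U=b\Big(p+\frac1p\Big)-H<0,
$$
again a contradiction. So $Q\geq0$, and the rest follows from \eqref{sec} and \eqref{GC}.
\end{proof}

Since the boundary is convex, $(\Mt,g)$ is a $\mathrm{CAT}(0)$ space.

\begin{lemma}\label{l-int}
Let $(g,\sigma)$ solve $\PP(t,L)$, and let $F(T)=\int_{\{\sigma>T\}}bQ\,dV_h$.
\begin{itemize}
\item[(i)] $F(T)=\int_{\{\sigma=T\}}|\nabla\sigma|_h\,dA_h$ for regular values $T>0$, and $\int_MbQ\,dV_h\leq a$.
\item[(ii)] $\Vol_h\{T\leq\sigma\leq T+1\}\leq(1+2/\alpha)\,a$ whenever $T+2\leq L$.
\item[(iii)] $\dist_h(\cdot,\Sigma)\geq\sigma$. On $\{\sigma\geq1/2\}\subset\Mt$, the injectivity radius of $h$ is bounded from below, and the curvature of $h$ and $d\sigma$ are bounded with all their covariant derivatives. These bounds depend only on $\alpha$ and on the order.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) follows from \eqref{laph} and the divergence theorem. For (ii), write $1=Q+|\nabla\sigma|_h^2$ and use (i), the coarea formula and $b\geq\alpha/2$. The first claim of (iii) holds because $|\nabla\sigma|_h\leq1$. For the same reason, if $\sigma(x)\geq1/2$, then $h$ is uniformly equivalent to $U(\sigma(x))g$ on the $h$-ball of radius $1/4$ about $x$. On this ball the latter metric has bounded curvature and no cut points, so it has harmonic coordinates of uniform size. The derivatives of $\log U_L$ are bounded on $[0,L]$, uniformly in $L$. Elliptic regularity for \eqref{ES} gives the claim.
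\end{proof}

By the theorem of Meeks and Yau \cite{MY}, the curves $c_1,c_2$ bound disjoint, properly embedded discs $D_1,D_2$ of least area in $(M,g)$. They cut $M$ into a ball. Distance functions on $\Mt$ are convex, so by the maximum principle
\begin{equation}\label{hull}
\text{each lift of $D_j$ lies in a ball of radius $\tfrac12\operatorname{length}(c_j)$ centred on its boundary.}
\end{equation}

\subsection{Compactness}
In this subsection constants may depend on $\alpha$ and on the family $\{\gamma_t\}$, but not on $t$, $L$ or the solution.

Attach to $M$ the collar $\Sigma\times[0,\infty)$ with the metric $ds^2+\gamma_t(J\cdot,J\cdot)$, where $J=I+sA$, and call the result $M^+$. By \eqref{GC}, the curvature operator of the collar is diagonal. Radial planes are flat, and tangential planes have curvature $-(1+\sigma_\nu^2)/(2\det J)\in[-1,0]$. Thus $M^+$ is complete and nonpositively curved, and $\Mt$ is convex in its universal cover $\Mt^+$. By Lemma \ref{l-npc} the curvature is at least $-4$ within distance $1/2$ of $\Sigma$. The metric is only $C^{1,1}$ across $\Sigma$. This does not affect the volume comparison and the harmonic radius estimate used below, since the metric is a $C^1$ limit of smooth metrics with almost the same curvature bounds.

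\begin{lemma}\label{l-bdry}
There are $\theta\in(0,1)$ and $C,\delta>0$ such that every solution of $\PP(t,L)$ satisfies $\|A\|_{C^{1,\theta}(\Sigma,\gamma_t)}\leq C$, and the inward normal exponential map of $\partial\Mt$ is an embedding up to distance $\delta$.
\end{lemma}

\begin{proof}
\emph{Step 1.} Let $B\subset\partial\Mt$ be an intrinsic disc of small fixed radius. The set $B\times[0,1/4]$ in the collar has volume at least $\frac1{32}\int_BH$, and it lies in a ball of radius $1/2$ centred on $B$. Volume comparison gives $\int_BH\leq C$.

\emph{Step 2.} Use Klein coordinates $x$ on the universal cover of $(\Sigma,\gamma_t)$, in which geodesics are straight lines. The Codazzi equation says that $\partial_k(\sqrt{1-|x|^2}A_{ij})$ is totally symmetric. Hence $\sqrt{1-|x|^2}A=D^2v$ for a convex function $v$. By Step 1, after subtracting an affine function, $|v|\leq C$ on $\{|x|\leq1/2\}$. Moreover $\det D^2v$ equals $\det A$ times a fixed smooth positive function, so $C^{-1}\leq\det D^2v\leq C$ there. In dimension two such functions have a uniform modulus of strict convexity, by Alexandrov's theorem. Caffarelli's interior estimates therefore apply (see \cite[Chapters 2 and 4]{fig}). They give a $C^{1,\theta}$ bound for $v$ on a smaller disc. They also give, for every $k\geq0$,
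\begin{equation}\label{MA}
\|\det A\|_{C^{k,\theta}}\leq C_k\quad\Longrightarrow\quad\|A\|_{C^{k,\theta}}\leq C_k'.
\end{equation}

The $C^{1,\theta}$ bound implies $\int_cA(\dot c,\dot c)\leq C\ell^\theta$ for each geodesic segment $c\subset\Sigma$ of length $\ell\leq1$. Given $y\in\partial\Mt$, take a harmonic chart of $\Mt^+$ of uniform size centred at $y$, in which the metric is bounded in $C^{1,\theta}$. By a quadratic change of coordinates we may assume that $g_{ij}(y)=\delta_{ij}$, that $\Gamma_{ij}^k(y)=0$ and that $\nu(y)$ points upwards. In this chart the geodesics of the boundary satisfy $\ddot c=-\Gamma(\dot c,\dot c)-A(\dot c,\dot c)\nu$, so $|\dot c(s)-\dot c(0)|\leq Cs^\theta$. This holds for all initial points and directions, so the inclusion of the boundary is bounded in $C^{1,\theta}$. In particular, an intrinsic disc of uniform radius about $y$ is the graph of a function $\varphi$ bounded in $C^{1,\theta}$.

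\emph{Step 3.} We claim that, in a box of uniform size about $y$, the set $\Mt$ is exactly the subgraph of $\varphi$. Points just above the graph lie on outer normal geodesics, hence outside $\Mt$. It remains to bound from below the first distance $\rho$ at which the downward vertical segment from a point of the graph meets $\partial\Mt$ again. After recentring, we may take this point to be $y$. Let $y'$ be the other endpoint.

Fix a small $r>0$ and suppose $\rho\ll r$. The intrinsic discs of radius $2r$ about $y$ and $y'$ are disjoint and uniformly $C^{1,\theta}$, so their tangent planes at $y$ and $y'$ are almost parallel. Thus the second disc contains the graph of a function $\psi<\varphi$ over $\{|x|\leq r\}$, with $\Mt$ lying above it. We have $A>0$ and $H\geq\sqrt2\alpha$ on both graphs, and the Christoffel symbols are $O(r^\theta)$. So, if $r$ is small enough, the Euclidean Laplacians satisfy $\Delta\varphi\leq-\alpha$ and $\Delta\psi\geq\alpha$. The maximum principle yields $\rho=(\varphi-\psi)(0)\geq\alpha r^2/2$, which proves the claim.

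\emph{Step 4.} In the box, $\sigma$ is bounded, has bounded Laplacian and vanishes on a $C^{1,\theta}$ boundary. Hence it is bounded in $C^{1,\theta}$ on a smaller box \cite[Corollary 8.36]{GT}. By \eqref{GC} and \eqref{MA}, $A$ is bounded in $C^\theta$. Then the inclusion of the boundary is bounded in $C^{2,\theta}$, and so is $\sigma$, by the Schauder estimates. Using \eqref{GC} and \eqref{MA} again, $A$ is bounded in $C^{1,\theta}$. The last assertion follows from the bound on $A$ and Step 3.
\end{proof}

Let $\mathcal D$ be the group of diffeomorphisms of $M$ that restrict to the identity on $\Sigma$.

\begin{prop}\label{p-cpt}
Let $(g_i,\sigma_i)$ solve $\PP(t_i,L_i)$, with $(t_i,L_i)\to(t,L)\in[0,1]\times[0,\infty]$, and assume that the depths are bounded. Then, modulo $\mathcal D$, a subsequence converges smoothly to a solution of $\PP(t,L)$.
\end{prop}

\begin{proof}
The curvature is bounded by Lemma \ref{l-npc}. Lift the ball $M\setminus(D_1\cup D_2)$ to $\Mt$. By \eqref{hull} its boundary has bounded diameter. A distance function on $\Mt^+$ has no local maximum, so the diameter of $M$ is bounded too. The collar $\Sigma\times[0,1]$ has volume at least $a$. Hence the injectivity radius of $M^+$ is bounded from below on $M$, and the embedding in Lemma \ref{l-bdry} descends to $M$ for a smaller $\delta$.

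We now have bounds on the curvature, the diameter, the interior and boundary injectivity radii, the intrinsic geometry of $\Sigma$ and the Lipschitz norm of $H$. By \cite[Theorem 3.1]{AKKLT}, the metrics are bounded in $C^{1,\theta}$ in harmonic and boundary harmonic charts of uniform size. In these charts $g$ solves an elliptic boundary value problem whose data are $\Ric$, $\gamma_t$ and $H$ \cite[Section 2]{AKKLT}. If $g$ is bounded in $C^{k,\theta}$, $k\geq1$, then $\sigma$ is bounded in $C^{k+1,\theta}$. So $\Ric$ and, by \eqref{MA}, $H$ are bounded in $C^{k,\theta}$, and $g$ is bounded in $C^{k+1,\theta}$.

Thus a subsequence converges smoothly modulo diffeomorphisms. Since $\gamma_{t_i}\to\gamma_t$, the restrictions of these diffeomorphisms to the boundary subconverge. They can therefore be corrected in a collar so as to lie in $\mathcal D$. The limit has $A>0$ by \eqref{GC}.
\end{proof}

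\subsection{Continuation}
We use the following theorem of Schlenker \cite{sch}; the existence part is due to Labourie \cite{lab}. \emph{Every smooth metric on $\Sigma$ with curvature greater than $-1$ is induced by a hyperbolic metric on $M$ with smooth strictly convex boundary, which is unique modulo $\mathcal D$. Moreover, every infinitesimal deformation of this hyperbolic metric which preserves the induced metric is trivial.} The first sentence is \cite[Theorem 0.1]{sch}, and the second is the infinitesimal rigidity result on which its proof is based.

Fix $\Lambda>0$. Let $\mathcal Z_\Lambda$ be the space of triples $(t,g,\sigma)$ such that $t\in[0,1]$ and $(g,\sigma)$ solves $\PP(t,\Lambda t)$, taken modulo $\mathcal D$ and with the $C^\infty$ topology. The depths are at most $\Lambda$, so $\mathcal Z_\Lambda$ is compact.

\begin{prop}\label{p-path}
There is a continuous path in $\mathcal Z_\Lambda$ from a point with $t=0$ and depth $0$ to a point with $t=1$.
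\end{prop}

\begin{proof}
Call a solution \emph{nondegenerate} if every solution of the linearized problem, with $t$ fixed, is of the form $(\mathcal L_Vg,V\sigma)$ for a vector field $V$ vanishing on $\Sigma$.

\emph{Step 1: the starting point.} If $t=0$, then $L=0$. So $\sigma\equiv0$ and $g$ has constant curvature $-1/2$. Since $-\beta/2>-1/2$, Schlenker's theorem shows that $\mathcal Z_\Lambda$ has exactly one point with $t=0$. At this point the variation $\phi$ of $\sigma$ satisfies $\Delta\phi=\alpha\phi$ and $\phi|_\Sigma=0$, so it vanishes. By infinitesimal rigidity, and because $\gamma_0$ has no Killing fields, the point is nondegenerate.

\emph{Step 2: local structure.} Let $(\bar t,\bar g,\bar\sigma)$ be a solution, and let $W^k=g^{ij}(\Gamma^k_{ij}-\bar\Gamma^k_{ij})$ be the DeTurck field of $g$ relative to $\bar g$. For $(t,g,\sigma)$ close to $(\bar t,\bar g,\bar\sigma)$ in $\RR\times C^{2,\theta}\times C^{2,\theta}$, consider the system
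\begin{equation}\label{gauge}
\begin{cases}
\Ric_g-d\sigma\otimes d\sigma+Ug=\frac12\mathcal L_Wg,\qquad\Delta_g\sigma=-bU&\text{in }M,\\
\sigma=0,\quad W=0,\quad[g|_{T\Sigma}]=[(1-t)\gamma_0+t\gamma_1],\quad2\det A=\alpha^2+\sigma_\nu^2&\text{on }\Sigma,
\end{cases}
\end{equation}
where $U=U_{\Lambda t}$ and brackets denote conformal classes. It depends real analytically on $(t,g,\sigma)$.

We check that \eqref{gauge} is elliptic. The interior principal part is a multiple of the Laplacian on each unknown. Freeze the coefficients at a boundary point, and let $(k,\phi)e^{\zeta\cdot x}$ be a decaying solution, where $\zeta=(i\xi,-|\xi|)$ and $0\neq\xi\in\RR^2$. The Dirichlet condition gives $\phi=0$. The condition on $W$ reads $k\zeta=\frac12(\tr k)\zeta$. Its solution space has dimension three, so it consists of the tensors $k=\zeta\otimes V+V\otimes\zeta$. The conformal condition forces $V_1=V_2=0$. The last condition then becomes $V_3\operatorname{cof}A(\xi,\xi)=0$, and $A>0$ gives $k=0$. The same computation applies while $\operatorname{cof}A$ is deformed linearly to the identity. At the end of the deformation we reach the problem with prescribed conformal class and mean curvature, which has index zero \cite[Section 3]{and1}. Hence the linearization of \eqref{gauge} in $(g,\sigma)$ is Fredholm of index zero, and the solutions of \eqref{gauge} are smooth.

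Since $\Ric_{\bar g}\leq0$, the operator $\Delta_g+\Ric_g$ on vector fields, with Dirichlet conditions, is invertible for $g$ near $\bar g$. This has three consequences.

First, for a solution of \eqref{gauge} the Bianchi identity gives $\Delta W+\Ric(W)=0$, so $W=0$. The Gauss equation then shows that $g|_{T\Sigma}$ has curvature $-\beta/2$. Thus $(g,\sigma)$ solves $\PP(t,\Lambda t)$.

Second, by the implicit function theorem, for $g$ near $\bar g$ there is a unique harmonic map $(M,g)\to(M,\bar g)$ which belongs to $\mathcal D$ and is close to the identity. Also, an element of $\mathcal D$ which is an isometry between two metrics close to $\bar g$ is close to the identity, since it is determined by its first jet at a boundary point. So every nearby point of $\mathcal Z_\Lambda$ has exactly one nearby representative with $W=0$.

Third, the linearized forms of these two arguments show that a nearby solution is nondegenerate if and only if the linearization of \eqref{gauge} in $(g,\sigma)$ is invertible there.

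By the Lyapunov--Schmidt reduction, $\mathcal Z_\Lambda$ is therefore locally the part with $t\in[0,1]$ of the zero set of a real analytic map $\Phi:\RR\times\RR^l\to\RR^l$, $(t,z)\mapsto\Phi(t,z)$. The nondegenerate points are those where $\det\partial_z\Phi\neq0$.

\emph{Step 3: parity.} Near any zero of $\Phi$, the closure of the set of nondegenerate zeros consists of an even number of arcs issuing from that point (compare \cite{dancer} and \cite[Chapters 7 and 9]{BT}). Indeed, the closure of the corresponding complex set is a germ of a complex curve, or is empty. By the Puiseux parametrization, the real points of each of its irreducible branches form either a single point or two such arcs.

Hence the closure of the set of nondegenerate points in $\mathcal Z_\Lambda$ is a finite graph, whose vertices with $0<t<1$ have even valence. By Step 1 it has exactly one vertex with $t=0$, and this vertex has valence one. Its component contains another vertex of odd valence, which must have $t=1$.
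\end{proof}

\section{The depth of solutions}\label{s-depth}

Let $(g_i,\sigma_i)$ solve $\PP(t_i,L_i)$. Let $y_i\in\Mt$ and $T_i=\sigma_i(y_i)$, and assume
\begin{equation}\label{mid}
T_i\to\infty,\qquad L_i-T_i\to\infty .
\end{equation}
By Lemma \ref{l-int}, a subsequence of $(\Mt,h_i,\sigma_i-T_i,y_i)$ converges smoothly to a complete orientable $(X,h,\sigma,y)$ of bounded geometry. The metrics $U_{L_i}(T_i)g_i$ converge to $g=e^{-2\alpha\sigma}h$, and $(g,\sigma)$ solves \eqref{ES} in the exponential case, with $Q\geq0$. We call it a \emph{limit solution}.

\begin{lemma}\label{l-harnack}
On a limit solution, and on the set $\{\sigma\geq1\}$ for a solution of $\PP(t,\infty)$, we have, with respect to $h$,
$$
|S|^2+|\nabla Q|\leq CQ,
$$
where $C$ depends only on $\alpha$. Where $\nabla\sigma\neq0$, let $e=\nabla\sigma/|\nabla\sigma|$, let $S^\top$ be the restriction of $S$ to $e^\perp$, and let $K$ be the Gauss curvature of the level set of $\sigma$. Then
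\begin{equation}\label{K}
|S(e,e)|\leq CQ,\qquad|K+\beta|\leq CQ+|S^\top|^2/|\nabla\sigma|^2 .
\end{equation}
\end{lemma}

\begin{proof}
We work in charts of uniform size, passing to $\Mt$ if necessary. Commuting derivatives, $\Delta S=\nabla^2\Delta\sigma+\operatorname{Riem}*S+\nabla\Ric*\nabla\sigma$. By \eqref{laph}, \eqref{rich} and $\nabla Q=-2S(\nabla\sigma)$, this gives $|\Delta S|\leq C(|S|+|\nabla S|)$. Hence $\Delta|S|^2\geq-C|S|^2$, and $|S|^2(x)\leq C\int_{B_r(x)}|S|^2$ for a small fixed $r$.

By \eqref{boch}, $(-\Delta+\alpha\nabla\sigma\cdot\nabla+2\beta)Q\geq2|S|^2$. Since $Q\geq0$, the lower bound for the Dirichlet Green function of $B_{2r}(x)$ gives $\int_{B_r(x)}|S|^2\leq CQ(x)$. So $|S|^2\leq CQ$. Now \eqref{boch} is a homogeneous linear equation for $Q$ with bounded coefficients. The Harnack inequality and the interior gradient estimate yield $|\nabla Q|\leq CQ$.

The bound on $S(e,e)$ follows from that on $\nabla Q$ where $|\nabla\sigma|\geq1/2$. Elsewhere $Q\geq3/4$, and it is trivial. Finally, by \eqref{rich} and the Gauss equation,
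$$
K=-\beta+\tfrac12Q+\alpha S(e,e)+\det S^\top/|\nabla\sigma|^2.\qedhere
$$
\end{proof}

\subsection{Short meridians}

\begin{prop}\label{p-shallow}
There is $d_0$ such that every solution of $\PP(t,L)$ with $t\leq t_0$ has depth at most $d_0$.
\end{prop}

\begin{proof}
By \eqref{hull} and Lemma \ref{l-npc}, we have $U\leq4$ on $D_1\cup D_2$ when $t\leq t_0$. Since $\log U_L\geq2\alpha(\sigma-1)$ on $[0,L]$, the discs lie in $\{\sigma\leq C\}$. So each component of $\{\sigma>C\}\subset\Mt$ projects injectively to $M$.

Suppose that there are such solutions with depths $d_i\to\infty$. By Lemma \ref{l-int}(i) and the pigeonhole principle, there are $T_i\in[d_i/3,2d_i/3]$ for which the integral of $Q$ over $\{|\sigma_i-T_i|\leq\sqrt{d_i}\}\subset M$ tends to $0$. As $L_i\geq d_i$, condition \eqref{mid} holds. Take a limit solution based at points of level $T_i$. It has $Q\equiv0$, hence $S\equiv0$ by \eqref{boch}. So $(X,h)=\RR\times\Sigma'$, where $\sigma$ is the first coordinate and $\Sigma'$ has curvature $-\beta$. By Lemma \ref{l-int}(ii) and the injectivity of the projection, $\Sigma'$ has finite area. Its injectivity radius is bounded from below, so it is a closed surface of genus at least two.

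In the metric $e^{-2\alpha\sigma}h$, the surface $\{0\}\times\Sigma'$ has definite second fundamental form. Hence, for large $i$, the space $(\Mt,g_i)$ contains an embedded closed surface of genus at least two with definite second fundamental form. This contradicts Hadamard's theorem in nonpositive curvature \cite{alex}. Indeed, the compact region bounded by the surface is locally convex, as one sees at a point farthest from a given point. Since $\Mt$ is $\mathrm{CAT}(0)$, the region is convex, and so it is a ball.
\end{proof}

\subsection{Large volume}

\begin{prop}\label{p-deep}
The metric $\gamma_1$ can be chosen so that $\PP(1,\infty)$ has no solution.
\end{prop}

\begin{proof}
Let $(g,\sigma)$ solve $\PP(1,\infty)$. In Steps 1 and 2 all quantities refer to $h$, and the constants depend only on $\alpha$. In particular they do not depend on $\gamma_1$.

\emph{Step 1: $\int_M\sqrt Q\leq C$.} Let $\delta(s)=\dist(\beta s,2\pi\mathbb Z)$. For integers $j\geq2$, let $I_j=[F(j+2),F(j-1)]$. The length of this interval is $\ell_j=\alpha\int_{\{j-1<\sigma\leq j+2\}}Q$. For a regular value $T\geq1$, the Gauss--Bonnet theorem, \eqref{K} and $1-|\nabla\sigma|\leq Q$ give
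\begin{equation}\label{GB}
\delta(F(T))\leq\Big|\int_{\{\sigma=T\}}\big(K+\beta|\nabla\sigma|\big)\Big|\leq\int_{\{\sigma=T\}}\Big(CQ+\frac{|S^\top|^2}{|\nabla\sigma|^2}\Big).
\end{equation}
Let $\rho=(|\nabla\sigma|^2+\epsilon)^{1/2}$, with $\epsilon>0$. By \eqref{boch} and Lemma \ref{l-harnack},
$$
\Delta\rho\geq\frac{|S|^2-|\nabla\rho|^2}\rho-CQ\geq\frac{|S^\top|^2}\rho-CQ,\qquad|\langle\nabla\sigma,\nabla\rho\rangle|\leq CQ,
$$
where we set $S^\top=0$ at critical points. Multiply by a cutoff function of $\sigma$ which equals $1$ on $[j,j+1]$ and is supported in $(j-1,j+2)$. Integrating by parts and letting $\epsilon\to0$, we get
$$
\int_{\{j\leq\sigma\leq j+1,\ \nabla\sigma\neq0\}}\frac{|S^\top|^2}{|\nabla\sigma|}\leq C\ell_j .
$$
By \eqref{GB} and the coarea formula, $\int_j^{j+1}\delta(F(T))\,dT\leq C\ell_j$. Since $\delta$ is Lipschitz, $\delta\leq C\ell_j$ on all of $I_j$. Therefore $\sqrt{\ell_j}\leq C\int_{I_j}\delta^{-1/2}$. Almost every point of $[0,a]$ lies in at most three of the $I_j$, so
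$$
\sum_{j\geq2}\sqrt{\ell_j}\leq3C\int_0^a\delta(s)^{-1/2}\,ds\leq C' .
$$
The claim follows from Lemma \ref{l-int}(ii) and the Cauchy--Schwarz inequality on each set $\{j\leq\sigma\leq j+1\}$.

\emph{Step 2: an auxiliary metric.} Fix a smooth function $\eta:[0,\infty)\to[0,1)$ with $\eta=0$ on $[0,1]$ and $\eta(s)=1-e^{-s}$ for $s\geq2$. Note that $|\eta'|\leq C(1-\eta^2)$. Let $u=\int_0^\sigma\eta$, and set
$$
h'=h-du\otimes du,\qquad\lambda^2=1-|\nabla u|^2=1-\eta^2+\eta^2Q .
$$
Then $\lambda^2\geq\max\{Q,1-\eta^2\}>0$, so $h'$ is a Riemannian metric. By Step 1 and Lemma \ref{l-int}(ii),
$$
\Vol(M,h')=\int_M\lambda\leq\int_M\big(\sqrt Q+\sqrt{1-\eta^2}\big)\leq C .
$$

We claim that $R_{h'}\geq-C$. On $\{\sigma\leq1\}$ this follows from \eqref{rich}. Elsewhere, view $h'$ as the metric induced on the graph of $u$ in the Lorentzian product $(M\times\RR,h-ds^2)$. The second fundamental form of the graph is $B=\nabla^2u/\lambda$, and the Gauss equation gives
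$$
R_{h'}=R_h+2\lambda^{-2}\Ric_h(\nabla u,\nabla u)+|B|_{h'}^2-(\tr_{h'}B)^2 .
$$
By \eqref{rich} and Lemma \ref{l-harnack}, $\Ric_h(\nabla u,\nabla u)=O(Q)$, so the first two terms are bounded. Where $\nabla\sigma\neq0$, complete $e/\lambda$ to an $h'$-orthonormal frame $e/\lambda,e_2,e_3$. By \eqref{laph} and \eqref{K},
$$
B_{11}=\frac{\eta S(e,e)+\eta'|\nabla\sigma|^2}{\lambda^3}=O(\lambda^{-1}),\qquad
B_{22}+B_{33}=\frac{\eta(\Delta\sigma-S(e,e))}\lambda=O(\lambda).
$$
Hence $|B|_{h'}^2-(\tr_{h'}B)^2\geq-2B_{11}(B_{22}+B_{33})-(B_{22}+B_{33})^2\geq-C$. The set $\{\nabla\sigma\neq0\}$ is dense, because $\Delta_g\sigma<0$, and the claim follows.

Finally, $h'$ induces $\gamma_1$ on $\Sigma$, and $\Sigma$ has $h'$-mean curvature $H+2\alpha\sigma_\nu\geq-2$.

\emph{Step 3: the choice of $\gamma_1$.} Fix a metric on a second copy $M_*$ of the handlebody, such that the induced boundary metric $\gamma_*$ has curvature $-\beta/2$ and the mean curvature is at least $2$. Given a diffeomorphism $\varphi:\Sigma\to\partial M_*$, let $\gamma_1=\varphi^*\gamma_*$ and $Y=M\cup_\varphi M_*$.

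If $\PP(1,\infty)$ has a solution, we can glue $h'$ to the metric of $M_*$. The sum of the two outer mean curvatures is nonnegative. By \cite[Proposition 3.1]{miao}, the corner can then be smoothed in arbitrarily thin strips, in such a way that the metrics converge uniformly and their scalar curvatures stay bounded from below. So $Y$ carries a metric with $\int_Y(R_-)^{3/2}\leq C$, where $R_-$ is the negative part of the scalar curvature and $C$ does not depend on $\varphi$.

By H\"older's inequality, the Yamabe constant of this metric is at least $-C^{2/3}$. If $Y$ is hyperbolic, with hyperbolic volume $V$, then its Yamabe invariant is $-6V^{2/3}$, by Perelman's work (see \cite{and2,KL}). Hence $V\leq6^{-3/2}C$.

However, there are closed hyperbolic manifolds of Heegaard genus two with arbitrarily large volume. Indeed, two-bridge knots have tunnel number one, so their Dehn fillings have genus two splittings. Hyperbolic two-bridge knots have unbounded volume \cite{lack}, and by Thurston's theorem their long Dehn fillings are hyperbolic with almost the same volume. It is therefore enough to choose $\varphi$ so that $Y$ is hyperbolic with $V>6^{-3/2}C$.
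\end{proof}

From now on $\gamma_1$, and hence the family $\{\gamma_t\}$, is fixed as in Proposition \ref{p-deep}.

\subsection{Absence of collapse}

\begin{prop}\label{p-nc}
Let $(g_i,\sigma_i)$ solve $\PP(t_i,L_i)$ with depths $d_i$ such that $d_i\to\infty$ and $L_i-d_i\to\infty$. Let $x_i\in M$ be a maximum point of $\sigma_i$. Then the injectivity radius of $(M,h_i)$ at $x_i$ is bounded away from zero.
\end{prop}

\begin{proof}
Suppose not, and let $y_i\in\Mt$ be a lift of $x_i$. Pass to a subsequence converging to a limit solution $(X,h,\sigma,y)$, in which $\sigma\leq0$. By Lemma \ref{l-int}(iii), we may assume that there are deck transformations $\tau_i\neq\mathrm{id}$ with $\dist_{h_i}(y_i,\tau_iy_i)\to0$. They subconverge to an isometry of $X$ fixing $y$. The stabilizer of $y$ is compact, so this isometry has powers arbitrarily close to the identity. Since $\pi_1(M)$ is torsion free, replacing $\tau_i$ by suitable powers gives nontrivial deck transformations, still called $\tau_i$, which converge to the identity on compact sets.

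\emph{Step 1: a minimal surface in $X$.} A short path from $y_i$ to $\tau_iy_i$ projects to a noncontractible loop. This loop must meet one of the two least area discs of $g_i$, which we call $D$. Let $\mathbf n$ be the unit normal of $D$ and $A_D$ its second fundamental form. By \eqref{sec}, the Gauss curvature of $D$ in the metric $g_i$ is
$$
K_D=-\tfrac12UQ-\mathbf n(\sigma_i)^2-\tfrac12|A_D|^2 .
$$
The boundary of $D$ is $c_1$ or $c_2$, and its total curvature in $M$ is bounded by Lemma \ref{l-bdry}. The Gauss--Bonnet theorem gives $\int_D|K_D|\leq C$. Changing conformally, and now computing all quantities with respect to $h_i$, we obtain
\begin{equation}\label{total}
\int_D\big(Q+\mathbf n(\sigma_i)^2+|A_D|^2\big)\leq C .
\end{equation}

The discs are stable for $g_i$. Apply Schoen's curvature estimate \cite{schoen} in the rescaled metrics from the proof of Lemma \ref{l-int}(iii). It shows that $A_D$ and its derivatives are bounded, with respect to $h_i$, on $\{\sigma_i\geq1\}$. So the lifts of the discs which pass near $y_i$ subconverge to a complete, connected, noncompact immersed surface $D_\infty$ in $(X,h)$. It has bounded geometry and satisfies \eqref{total}. The integrand is Lipschitz, so it tends to zero at infinity on $D_\infty$.

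\emph{Step 2: a negatively curved annulus.} Outside a compact subset of $D_\infty$, the gradient of $\sigma|_{D_\infty}$ has norm at least $1/2$. Since $\sigma\leq0$, the upward gradient line from any point $z$ reaches this compact set within length $2|\sigma(z)|$. Thus $\sigma|_{D_\infty}$ is proper. For large $T$, its level set $\{\sigma=-T\}$ therefore contains a closed curve $c$.

As $T\to\infty$, the quantities $Q$, $\mathbf n(\sigma)$ and $A_{D_\infty}$ tend to zero on $c$. By Lemma \ref{l-harnack}, $Q$ and $S$ tend to zero on the neighbourhood of radius $2$ of $c$ in $X$. In this neighbourhood the level surface $\Sigma_T=\{\sigma=-T\}\subset X$ is smooth, and its curvature tends to $-\beta$. The surfaces $D_\infty$ and $\Sigma_T$ meet almost orthogonally along $c$, and both have small second fundamental form there. So the curvature of $c$ tends to zero.

Fix $T$ large. By the Riccati equation, the normal exponential map of $c$ in $\Sigma_T$ immerses the annulus $\mathcal A=c\times[-1,1]$, and the induced metric has negative curvature and strictly convex boundary.

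\emph{Step 3: conclusion.} These conditions are open. So, for large $i$, a nearby immersion maps $\mathcal A$ into $\{\sigma_i=d_i-T\}\subset\Mt$ and has the same properties. With the induced metric, $\mathcal A$ contains exactly one closed geodesic $\kappa_i$ homotopic to $c$, and $\kappa_i$ stays at a definite distance from $\partial\mathcal A$.

The map $\tau_i$ preserves $h_i$ and $\sigma_i$, and it converges to the identity. It therefore sends the image of $\kappa_i$ to a uniformly close closed geodesic of the same level surface. This geodesic lifts to $\mathcal A$, so it coincides with the image of $\kappa_i$. Thus $\tau_i$ preserves a compact subset of $\Mt$, which is impossible for a deck transformation of infinite order.
\end{proof}

\section{Complete critical metrics}\label{s-proofs}

\begin{proof}[Proof of Theorem \ref{t-3d}]
Let $\alpha^2=m/(m+1)$. For each positive integer $i$, take the path given by Proposition \ref{p-path} with $\Lambda=i$. Its endpoint solves $\PP(1,i)$; let $e_i$ be the depth of this solution. By Propositions \ref{p-cpt} and \ref{p-deep}, $e_i\to\infty$.

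The depth is continuous along the path and starts from $0$. So the path contains a solution $(g_i,\sigma_i)$ of some $\PP(t_i,it_i)$ whose depth is
$$
d_i=\min\{e_i,\ it_0/2\}.
$$
For large $i$ we have $d_i>d_0$, and Proposition \ref{p-shallow} forces $t_i>t_0$. Therefore $d_i\to\infty$ and $it_i-d_i\geq it_0/2\to\infty$.

Let $x_i$ be a maximum point of $\sigma_i$. By Lemma \ref{l-int}(iii) and Proposition \ref{p-nc}, a subsequence of $(M,h_i,\sigma_i-d_i,x_i)$ converges smoothly to a complete three-dimensional $(X,h,\sigma,x)$ with $\sigma\leq0$. It satisfies \eqref{rich} and $\Delta_h\sigma=-\alpha Q$, so $f=\alpha\sigma$ solves \eqref{QE}. Compact subsets of $X$ embed almost isometrically in $(M,h_i)$. Hence the bounds of Lemma \ref{l-int}(i) and (ii) pass to the limit, and
\begin{equation}\label{final}
\int_XQ\,dV_h\leq\frac a\alpha,\qquad\Vol_h\{T\leq\sigma\leq T+1\}\leq\Big(1+\frac2\alpha\Big)a\quad\text{for all }T\in\RR .
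\end{equation}
This proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-main} and Corollary \ref{c-main}]
Let $(X,h,f)$ be given by Theorem \ref{t-3d} with $m=(n-4)^2/(10-n)$. Since $n-3\geq2$, there is a closed hyperbolic manifold $N^{n-3}$, which we scale so that $\Ric_{g_N}=-\frac1{m+1}g_N$. By Lemma \ref{l-conf}, the metric
$$
g=e^{-\frac{2f}{n-4}}(h+g_N)
$$
on $M^n=X\times N$ is critical, and $R_g=-c\,e^{\frac{2f}{n-4}}$ for a constant $c>0$. The metric is complete because $f\leq0$. For $q>n/2$,
$$
\int_{M^n}|R_g|^q\,dV_g=c^q\Vol(N)\int_Xe^{\frac{2q-n}{n-4}f}\,dV_h\leq C\sum_{j=0}^\infty e^{-\frac{2q-n}{n-4}j}<\infty .
$$
After a constant rescaling, $-1\leq R_g<0$. This proves Theorem \ref{t-main}.

In Corollary \ref{c-main}, rigidity for $q\leq q_n$ is proved in \cite{CMM3}. Its failure for $q>q_n$ follows from Theorem \ref{t-main} if $n\leq9$, and from the examples of \cite{CMM3} if $n\geq10$.
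\end{proof}

\begin{rem}
Zhang \cite{zhang} proved that complete critical metrics with $R_g<0$ and $5\leq n\leq9$ satisfy $|\nabla R_g|^2\leq\frac1{2(n-1)}|R_g|^3$. The constant is optimal in each of these dimensions; for $n=6$ this was shown in \cite{CMM3}. Indeed, the metrics constructed above satisfy $|\nabla R_g|^2=\frac{1-Q}{2(n-1)}|R_g|^3$. By \cite{CMM3} we have $R_g\notin L^{n/2}$, which means that $(X,h)$ has infinite volume. Then \eqref{final} gives $\inf Q=0$.
\end{rem}

\end{document}
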